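\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Rays}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of isoperimetric rigidity]
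{A short proof of isoperimetric rigidity for Finsler manifolds with
non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manini proved that, in a measured Finsler manifold with non-negative
Ricci curvature and Euclidean volume growth, a bounded set attaining
equality in the sharp isoperimetric inequality is a forward ball, and
that the measure is conical about its center. We give a short proof,
based on quadratic optimal transport and on the level sets of a single
function. It uses no needle decomposition and does not require the
reversibility constant to be finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every set $E\subset\R^n$ of finite positive volume satisfies
\[
  \PP(E)\ge n\,\omega_n^{\frac1n}\,\Leb^n(E)^{1-\frac1n},
\]
where $\PP$ is the perimeter and $\omega_n=\pi^{n/2}/\Gamma(1+n/2)$, and
only balls attain equality. Both facts have counterparts in spaces with
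non-negative Ricci curvature, understood as the $\CD(0,N)$ condition of
Lott--Villani~\cite{LV} and Sturm~\cite{Sturm}. The constant then depends
on the \emph{asymptotic volume ratio}
\[
  \AVR_X:=\lim_{r\to\infty}\frac{\mm(B^+(x,r))}{\omega_Nr^N},
  \qquad B^+(x,r):=\{y:\sfd(x,y)<r\},
\]
which is the same for all $x\in X$. One speaks of \emph{Euclidean volume
growth} when $\AVR_X>0$.

For Riemannian manifolds the sharp inequality is due to
Agostiniani--Fogagnolo--Mazzieri \cite{AFM} in dimension three and to
Brendle~\cite{Brendle} in general. Balogh and Krist\'aly~\cite{BK} derived
it in all $\CD(0,N)$ spaces from the Brunn--Minkowski inequality. The
equality case for non-smooth sets has required more machinery.
Antonelli, Pasqualetto, Pozzetta and Semola~\cite{APPS} treated
non-collapsed $\RCD(0,N)$ spaces, by a Laplacian comparison for the
distance from an isoperimetric set. Cavalletti and Manini~\cite{CM}
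treated essentially non-branching $\CD(0,N)$ spaces, by needle
decomposition. Using Ohta's Finslerian needles~\cite{Ohta18},
Manini~\cite{Manini} then settled the case of irreversible Finsler
manifolds with finite reversibility constant
$\Lambda_F:=\sup_{v\ne0}F(v)/F(-v)$.

Manini's proof decomposes a ball of radius $R$ into needles, proves a
stability theorem on each needle, passes to the limit $R\to\infty$ in the
disintegrations, and identifies the limit. We know of no other proof. Li
and Xia~\cite{LX} have recently shown that extremal sets of finite measure
are automatically bounded when $\Lambda_F<\infty$ and
$\partial X=\emptyset$, and they quote~\cite{Manini} for the rigidity.
Krist\'aly~\cite{Kristaly} has obtained sharp Finsler--Sobolev
inequalities by optimal transport. He observes that the limit in his
argument hides the equality cases, which he studies by rearrangement.

\subsection{The result}

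We prove the following two statements, which are Theorems~1.3 and~1.4
of~\cite{Manini}. The definitions are recalled in
Section~\ref{S:prelim}.

\begin{theorem}\label{T:inequality}
Let $N>1$ and let $(X,F,\mm)$ be a forward-complete $\CD(0,N)$ measured
Finsler manifold, possibly with boundary, with $\AVR_X>0$. Then every
bounded Borel set $E\subset X$ satisfies
\begin{equation}\label{E:isop}
  \PP(E)\ge N(\omega_N\AVR_X)^{\frac1N}\,\mm(E)^{1-\frac1N},
\end{equation}
and the constant cannot be improved.
\end{theorem}

\begin{theorem}\label{T:main}
Suppose in addition that $\partial X$ is locally forward convex. Let $E$
be a bounded Borel set of positive measure attaining equality
in~\eqref{E:isop}, and put $\rho:=(\mm(E)/(\omega_N\AVR_X))^{1/N}$.

Then there is exactly one point $o\in X$ such that $E=B^+(o,\rho)$ up to
a negligible set. Furthermore, there is a probability measure $\qq$ on
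$\partial B^+(o,\rho)$ such that $\qq$-a.e.\ $\alpha$ lies on a unique
unit-speed geodesic ray $\gamma^\alpha$ issuing from $o$, and
\begin{equation}\label{E:disintegration}
  \mm=\int_{\partial B^+(o,\rho)}\mm_\alpha\,\qq(d\alpha),
  \qquad
  \mm_\alpha=(\gamma^\alpha)_\#
  \bigl(N\omega_N\AVR_X\,t^{N-1}\Leb^1\llcorner_{[0,\infty)}\bigr).
\end{equation}
\end{theorem}

The additional hypothesis $\Lambda_F<\infty$ of~\cite{Manini} is not
needed.

Here is the strategy. Rescale so that $\mm(E)=\omega_N\AVR_X=1$, and let
$\beta$ be the perimeter measure of $E$. We transport $E$ onto a ball of
radius $R$, with quadratic cost, and estimate the mass that leaves $E$ in
a short time. Counting this mass with weight $1$ gives~\eqref{E:isop}.
Using the Kantorovich potential itself as the weight gives, as
$R\to\infty$, a locally Lipschitz function $u$ with
\begin{equation}\label{E:two}
  \int_EF^*(du)^2\,d\mm
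  \ \le\ \frac N{N+2}
  \ \le\ \int u\,d\beta-N\int_Eu\,d\mm .
\end{equation}
If $E$ is extremal, then~\eqref{E:isop}, applied to the sets
$E\cap\{u<\lambda\}$, shows that the third quantity in~\eqref{E:two} is
at most the average of the first two. All three are therefore equal.
Equality forces $F^*(du)=\sqrt{2u}$ on $E$ and $u=\frac12$ on its
boundary, so $E$ is the unit ball about a zero of $u$. Only the
potentials have to converge as $R\to\infty$, and no stability estimate is
involved.

Several ingredients are borrowed. Transporting $E$ onto a ball is the
idea of Gromov's proof in $\R^n$ (see~\cite{FMP}), and sending the radius
to infinity comes from~\cite{BK}. Han~\cite{Han} used limits of quadratic
transports, together with the Bochner formula, for a rigidity theorem in
$\RCD(0,\infty)$ spaces. Our bound on the outgoing mass is the test-plan
estimate of Ambrosio and Di Marino~\cite{ADM}. The level-set computation
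is Talenti's~\cite{Talenti}, with a boundary term as in~\cite{ANT}.
Lions~\cite{Lions} and Kesavan--Pacella~\cite{KP} obtained symmetry by
playing such a computation against a Pohozaev identity. Finally, we
follow~\cite{CM,Manini} in placing $o$ at an extremum of a limit
potential and showing that a ball about $o$ carries no perimeter. What we
believe to be new is~\eqref{E:two}, and its use in place of a Pohozaev
identity.

Section~\ref{S:prelim} collects the background, and
Section~\ref{S:inequality} proves Theorem~\ref{T:inequality}. The
function $u$ is built in Section~\ref{S:limit} and studied in
Section~\ref{S:levels}. Section~\ref{S:ball} completes the proof of
Theorem~\ref{T:main}.

\subsection{The Euclidean model}

The following example explains the constants. Let $X$ be a closed convex
cone in $\R^n$, let $F$ be a Minkowski norm, and let $\mm$ have a density
that is homogeneous of degree $N-n$. Take the Wulff shape
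$E=X\cap\{F<1\}$, normalized by $\mm(E)=1$. The transport is
$x\mapsto Rx$ and the limit potential is $u=F^2/2$ on $E$. Here
$\int_EF^*(du)^2\,d\mm=\int_E2u\,d\mm=\frac N{N+2}$ and
$\int u\,d\beta=\frac N2$, so both inequalities in~\eqref{E:two} are
equalities.

\section{Preliminaries}\label{S:prelim}

We adopt the setting of~\cite{Manini} and refer to~\cite{Ohta21} for
Finsler geometry. The material in this section is standard.

\subsection{Finsler geometry}

Let $X$ be a connected smooth manifold, possibly with Lipschitz boundary,
and let $X^\circ:=X\setminus\partial X$. A Finsler structure
$F:TX\to[0,\infty)$ is positively $1$-homogeneous, and is smooth,
positive and strongly convex off the zero section. Its dual is
$F^*(\omega):=\sup\{\omega(v):F(v)\le1\}$. Of the measure $\mm$ we only
need that its density in charts be continuous on $X$ and positive on
$X^\circ$. In particular $\mm(\partial X)=0$ and $\supp\mm=X$.

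The distance $\sfd(x,y)$ is the infimum of $\int F(\dot\gamma)\,dt$ over
curves from $x$ to $y$. It is not symmetric, but it is locally comparable
with the Euclidean distance of a chart, so the theorems of Rademacher and
Ascoli--Arzel\`a apply as usual. We always assume $X$ to be
forward-complete. By the Hopf--Rinow theorem, closed forward balls are
then compact, so bounded sets are relatively compact, and any two points
are joined by a minimal geodesic.

We write $\Geo(X)$ for the set of constant-speed minimal geodesics
$\gamma:[0,1]\to X$, and we set $\ell(\gamma):=\sfd(\gamma_0,\gamma_1)$
and $e_t(\gamma):=\gamma_t$. A \emph{ray} is a unit-speed curve on
$[0,\infty)$ all of whose arcs are minimal. Inside $X^\circ$, minimal
geodesics are smooth and solve the geodesic equation. The boundary is
\emph{locally forward convex} if every minimal geodesic with endpoints in
$X^\circ$ stays in $X^\circ$.

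The slope of a locally Lipschitz function $f$ is
\[
  |\partial f|(x):=\limsup_{y\to x}\frac{(f(x)-f(y))^+}{\sfd(x,y)}.
\]
It equals $F^*(-df)$ almost everywhere. Differentiating $f\circ\gamma$
gives
\begin{equation}\label{E:upper}
  f(\gamma_0)-f(\gamma_t)\le\ell(\gamma)\int_0^t|\partial f|(\gamma_s)\,ds,
  \qquad\gamma\in\Geo(X).
\end{equation}
We shall use two facts about a connected open set $\Omega\subset X$.
\begin{itemize}
\item[(a)] If $f$ is locally Lipschitz and $F^*(df)\le1$ a.e.\ in
$\Omega$, then $f(\gamma_1)-f(\gamma_0)\le\ell(\gamma)$ for every
$\gamma\in\Geo(X)$ contained in $\Omega$. (Mollify in charts, using near
$\partial X$ a kernel that samples an inward cone.)
\item[(b)] If locally Lipschitz functions $f_k$ converge to $f$ in
$L^1(\Omega)$ and $\int_C|\partial f_k|\,d\mm\to0$ for all compact
$C\subset\Omega$, then $f$ is a.e.\ constant in $\Omega$. (Its
distributional differential vanishes on the connected set
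$\Omega\cap X^\circ$.)
\end{itemize}

\subsection{Perimeter}

The perimeter of a Borel set $E$ is
\[
  \PP(E):=\inf\Bigl\{\liminf_{k\to\infty}\int_X|\partial\chi_k|\,d\mm:
  \ \chi_k\text{ locally Lipschitz},\ \chi_k\to\one_E
  \text{ in }L^1_{loc}\Bigr\}.
\]
The measure $\beta$ of the next lemma will serve as the perimeter
measure.

\begin{lemma}\label{L:beta}
Let $E$ be bounded with $\PP(E)<\infty$, and let
$K:=\supp(\mm\llcorner_E)$. There are Lipschitz functions
$\chi_k:X\to[0,1]$, supported in a fixed compact set, and a measure
$\beta$ of mass $\PP(E)$, concentrated on $K$, such that
$\chi_k\to\one_E$ in $L^1(\mm)$ and
\[
  \int f\,|\partial\chi_k|\,d\mm\to\int f\,d\beta
  \qquad\text{for all }f\in C(X).
\]
\end{lemma}

\begin{proof}
Take a sequence with $\int|\partial\chi_k|\,d\mm\to\PP(E)$ in the
definition, truncated so that $0\le\chi_k\le1$. Let $\zeta:X\to[0,1]$ be
Lipschitz, compactly supported and equal to $1$ near $K$. Then
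$\zeta\chi_k\to\one_E$ in $L^1$ and
$\int\chi_k|\partial\zeta|\,d\mm\to0$, so
\[
  \int|\partial(\zeta\chi_k)|\,d\mm
  \le\int\zeta\,|\partial\chi_k|\,d\mm+o(1).
\]
We may therefore assume that the $\chi_k$ are supported in one compact
set. A subsequence of $|\partial\chi_k|\mm$ then converges weakly to a
measure $\beta$ of mass $\PP(E)$. The same inequality gives
$\PP(E)\le\int\zeta\,d\beta$ for every $\zeta$ as above, so $\beta$ is
concentrated on $K$.
\end{proof}

\subsection{Optimal transport and the Curvature-Dimension condition}

Let $\mu_0,\mu_1$ be probability measures concentrated on compact sets
$Y_0,Y_1\subset X$. An \emph{optimal plan} between them is a probability
measure $\pi$ on $\Geo(X)$ such that $(e_0,e_1)_\#\pi$ minimizes the
integral of $\sfd(x,y)^2$ among the couplings of $\mu_0$ and $\mu_1$. The
curve $\mu_t:=(e_t)_\#\pi$ is then a Wasserstein geodesic.

We use three textbook facts
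\cite[Theorems~4.1, 4.6 and~5.10]{Villani}. First, optimal couplings
exist, and hence so do optimal plans, by a measurable choice of
geodesics. Second, a normalized restriction of an optimal plan is
optimal. Third (Kantorovich duality), there is $v\in C(Y_1)$ such that,
for every optimal plan $\pi$,
\begin{equation}\label{E:duality}
  \gamma_1\text{ maximizes }v-\tfrac12\sfd(\gamma_0,\,\cdot\,)^2
  \text{ on }Y_1,\qquad\text{for $\pi$-a.e.\ }\gamma .
\end{equation}

The R\'enyi entropy is $S_N(\mu):=-\int h^{1-1/N}\,d\mm$, where $h\mm$ is
the absolutely continuous part of $\mu$. The $\CD(0,N)$ condition
(see~\cite{Ohta09,Manini}) requires that
\begin{equation}\label{E:CD}
  S_N(\mu_t)\le(1-t)S_N(\mu_0)+tS_N(\mu_1),\qquad t\in[0,1],
\end{equation}
along the Wasserstein geodesic between any two absolutely continuous
measures. In this setting that geodesic is unique (see also
Remark~\ref{R:unique}), so~\eqref{E:CD} holds along every optimal plan
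with absolutely continuous endpoints. From now on we assume $\CD(0,N)$.
It enters only through the following well-known bound.

\begin{lemma}\label{L:density}
Let $A,B$ be bounded Borel sets of positive measure, and let $\pi$ be an
optimal plan from $\mm\llcorner_A/\mm(A)$ to $\mm\llcorner_B/\mm(B)$.
Then
\[
  (e_t)_\#\pi\le
  \bigl((1-t)\,\mm(A)^{\frac1N}+t\,\mm(B)^{\frac1N}\bigr)^{-N}\mm,
  \qquad t\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $T$ be a Borel set with $c:=\pi(\{\gamma_t\in T\})>0$, and let
$\mu'_s$ be the marginals of the optimal plan
$c^{-1}\pi\llcorner_{\{\gamma_t\in T\}}$. The densities of $\mu'_0$ and
$\mu'_1$ are at most $1/(c\,\mm(A))$ and $1/(c\,\mm(B))$, and $\mu'_t$ is
concentrated on $T$. H\"older's inequality and~\eqref{E:CD} give
\[
  \mm(T)^{\frac1N}\ge-S_N(\mu'_t)
  \ge(1-t)(c\,\mm(A))^{\frac1N}+t(c\,\mm(B))^{\frac1N}.\qedhere
\]
\end{proof}

\begin{corollary}\label{C:contraction}
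For all $o\in X$ and $R>0$ there is a probability measure $\nu_R$ on the
geodesics $\gamma\in\Geo(X)$ with $\gamma_0=o$ such that
\[
  (e_t)_\#\nu_R\le\frac{\mm\llcorner_{B^+(o,tR)}}{t^N\,\mm(B^+(o,R))},
  \qquad t\in(0,1].
\]
In particular, $r\mapsto r^{-N}\mm(B^+(o,r))$ is non-increasing
(Bishop--Gromov inequality).
\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:density} with $A=B^+(o,\eps)$ and $B=B^+(o,R)$, where
$\eps<R$. The plans live on a fixed compact set of geodesics; let $\nu_R$
be a weak limit point as $\eps\to0$. The density bounds pass to the
limit. Moreover $\gamma_0=o$ and $\gamma_1\in B$ for $\nu_R$-a.e.\
$\gamma$, so $\gamma_t\in B^+(o,tR)$. The last claim follows by comparing
total masses.
\end{proof}

\section{Proof of the isoperimetric inequality}\label{S:inequality}

Let $\AVR_X>0$, and let $E$ be a bounded Borel set with $\mm(E)>0$ and
$\PP(E)<\infty$; otherwise~\eqref{E:isop} is trivial. With $\rho$ as in
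Theorem~\ref{T:main}, replace $F$ by $F/\rho$ and $\mm$ by $\mm/\mm(E)$.
Both theorems are invariant under this change, so from now on we assume
\[
  \mm(E)=\omega_N\AVR_X=\rho=1 .
\]
Inequality~\eqref{E:isop} for $E$ then reads $\PP(E)\ge N$.

Let $K$, $\chi_k$ and $\beta$ be as in Lemma~\ref{L:beta}. Fix $x_0\in K$
and put $D:=\diam K$ and $B_R:=B^+(x_0,R)$. For $R\ge1$ let $\pi_R$ be an
optimal plan from $\mm\llcorner_E$ to $\mm\llcorner_{B_R}/\mm(B_R)$. The
Bishop--Gromov inequality gives $\mm(B_R)\ge R^N$. By
Lemma~\ref{L:density} and the triangle inequality,
\begin{equation}\label{E:plan}
  (e_t)_\#\pi_R\le(1+t(R-1))^{-N}\mm\le\mm,
  \qquad
  |\ell(\gamma)-\sfd(x_0,\gamma_1)|\le D\quad\pi_R\text{-a.e.}
\end{equation}

\begin{proposition}\label{P:flux}
If $f\in C(X)$ is non-negative on $K$, then
\[
  \limsup_{t\to0^+}\int\frac{f(\gamma_t)-f(\gamma_0)}{t}\,d\pi_R
  +N(R-1)\int_Ef\,d\mm
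  \le(R+D)\int f\,d\beta .
\]
\end{proposition}

\begin{proof}
Replacing $f$ by $f^+$ does not decrease the first term and leaves the
others unchanged, so assume $f\ge0$. We split $\int f(\gamma_t)\,d\pi_R$
according to whether $\gamma_t\in E$. By~\eqref{E:plan},
\begin{equation}\label{E:inside}
  \int_{\{\gamma_t\in E\}}f(\gamma_t)\,d\pi_R
  \le(1+t(R-1))^{-N}\int_Ef\,d\mm .
\end{equation}
For the other part, note that $\gamma_0\in E$ almost surely and that all
marginals of $\pi_R$ are at most $\mm$. Hence
$\chi_k(\gamma_0)-\chi_k(\gamma_t)\to\one_{\{\gamma_t\notin E\}}$ in
$L^1(\pi_R)$. By uniform continuity on compact sets, there are numbers
$\delta_t\ge0$, tending to $0$ with $t$, such that
$f(\gamma_t)\le f(\gamma_s)+\delta_t$ for $0\le s\le t$ and
$\gamma\in\supp\pi_R$. Using~\eqref{E:upper} and $\ell\le R+D$, we obtain
\begin{equation}\label{E:outside}
\begin{aligned}
  \int_{\{\gamma_t\notin E\}}f(\gamma_t)\,d\pi_R
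  &=\lim_{k\to\infty}\int f(\gamma_t)
    \bigl(\chi_k(\gamma_0)-\chi_k(\gamma_t)\bigr)\,d\pi_R\\
  &\le(R+D)\liminf_{k\to\infty}\int_0^t\!\!\int
    (f(\gamma_s)+\delta_t)\,|\partial\chi_k|(\gamma_s)\,d\pi_R\,ds\\
  &\le t(R+D)\int(f+\delta_t)\,d\beta .
\end{aligned}
\end{equation}
Add~\eqref{E:inside} and~\eqref{E:outside}, subtract
$\int f(\gamma_0)\,d\pi_R=\int_Ef\,d\mm$, divide by $t$, and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inequality}]
The choice $f=1$ gives $N(R-1)\le(R+D)\PP(E)$. Letting $R\to\infty$ we
get $\PP(E)\ge N$.

For sharpness, approximate $\one_{B_r}$ by
$\min\{1,(r+\eps-\sfd(x_0,\cdot))^+/\eps\}$. The slope of this function
is at most $\eps^{-1}\one_{B_{r+\eps}\setminus B_r}$, and
$\mm(B_{r+\eps})\le(1+\eps/r)^N\mm(B_r)$. Thus
$\PP(B_r)\le N\mm(B_r)/r$, and
$\PP(B_r)/\mm(B_r)^{1-1/N}\le N\mm(B_r)^{1/N}/r\to N$ as $r\to\infty$.
\end{proof}

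\section{The potential in the limit
\texorpdfstring{$R\to\infty$}{of large radius}}\label{S:limit}

We now apply Proposition~\ref{P:flux} to the Kantorovich potential of
$\pi_R$. The set $E$ is not yet assumed to be extremal.

\begin{proposition}\label{P:potential}
There is a locally Lipschitz function $u:X\to\R$ with $\min_Ku=0$ that
satisfies~\eqref{E:two}.
\end{proposition}

\begin{proof}
Let $v_R\in C(\overline{B_R})$ be given by~\eqref{E:duality} for the plan
$\pi_R$, and define
\[
  u_R(x):=\frac1R\max_{y\in\overline{B_R}}
  \Bigl\{v_R(y)-\tfrac12\sfd(x,y)^2\Bigr\},
  \qquad
  I_R:=\frac1{R^2}\int\ell^2\,d\pi_R .
\]
If $y$ realizes the maximum for $x$, then for every $z\in X$
\begin{equation}\label{E:lip}
  u_R(x)-u_R(z)\le\frac{\sfd(z,y)^2-\sfd(x,y)^2}{2R}
  \le\frac{\sfd(z,y)}R\,\sfd(z,x).
\end{equation}
Since $\sfd(z,y)\le\sfd(z,x_0)+R$, the functions $u_R$ are equi-Lipschitz
on compact sets. Add a constant to $v_R$ so that $\min_Ku_R=0$. Along a
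sequence $R\to\infty$, the $u_R$ converge locally uniformly to a locally
Lipschitz function $u$ with $\min_Ku=0$.

For $\pi_R$-a.e.\ $\gamma$, the point $\gamma_0$ lies in $X^\circ$, the
function $u_R$ is differentiable there, and $y=\gamma_1$ realizes the
maximum for $x=\gamma_0$. Letting $z\to\gamma_0$ in~\eqref{E:lip} gives
the first inequality below. Testing the maximum for $x=\gamma_t$ with
$y=\gamma_1$ gives the second:
\begin{equation}\label{E:along}
  F^*(du_R(\gamma_0))\le\frac{\ell(\gamma)}R,
  \qquad
  u_R(\gamma_t)-u_R(\gamma_0)\ge\frac{1-(1-t)^2}{2R}\,\ell(\gamma)^2 .
\end{equation}
Square and integrate the first inequality. Insert the second in
Proposition~\ref{P:flux}, with $f=u_R$, and divide by $R$. The result is
\begin{equation}\label{E:twoR}
  \int_EF^*(du_R)^2\,d\mm\le I_R\le
  \Bigl(1+\frac DR\Bigr)\int u_R\,d\beta
  -N\Bigl(1-\frac1R\Bigr)\int_Eu_R\,d\mm .
\end{equation}

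Under $\pi_R$, the variable $\sfd(x_0,\gamma_1)/R\in[0,1]$ has
distribution function $\mm(B_{sR})/\mm(B_R)$, which tends to $s^N$.
By~\eqref{E:plan} it differs from $\ell/R$ by at most $D/R$. Therefore
\[
  I_R\to\int_0^1s^2\,Ns^{N-1}\,ds=\frac N{N+2}.
\]
The right-hand side of~\eqref{E:twoR} passes to the limit by uniform
convergence on $K$. The left-hand side is lower semicontinuous, because
$du_R\to du$ weakly$^*$ in $L^\infty_{loc}$ and $(F^*)^2$ is convex on
each fiber. This proves~\eqref{E:two}.
\end{proof}

\section{Analysis of the level sets}\label{S:levels}

From now on $E$ is extremal, that is, $\beta(K)=\PP(E)=N$. Let $u$ be
given by Proposition~\ref{P:potential}. Put $g:=F^*(du)$ and
$E_\lambda:=E\cap\{u<\lambda\}$, and for $\lambda\ge0$ define
\[
  V(\lambda):=\mm(E_\lambda),\quad
  G(\lambda):=\int_{E_\lambda}g\,d\mm,\quad
  H(\lambda):=\int_{E_\lambda}g^2\,d\mm,\quad
  p(\lambda):=\beta(\{u<\lambda\}).
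\]
These functions are non-decreasing and vanish at $0$. We have $V>0$ on
$(0,\infty)$ because $\min_Ku=0$, and $V=1$, $p=N$ for large $\lambda$.
Primes denote pointwise derivatives, which exist almost everywhere.

\begin{lemma}\label{L:cut}
For a.e.\ $\lambda>0$ we have
$NV(\lambda)^{1-\frac1N}\le p(\lambda)+G'(\lambda)$.
\end{lemma}

\begin{proof}
Let $G$ be differentiable at $\lambda$, and let
$\eta_\eps:=\min\{1,(\lambda-u)^+/\eps\}$. Almost everywhere,
\[
  |\partial(\eta_\eps\chi_k)|\le\eta_\eps|\partial\chi_k|
  +\eps^{-1}\chi_k\,g\,\one_{\{\lambda-\eps<u<\lambda\}}.
\]
Since $\eta_\eps$ is continuous and $\eta_\eps\le\one_{\{u<\lambda\}}$,
Lemma~\ref{L:beta} yields
\[
  \limsup_{k\to\infty}\int|\partial(\eta_\eps\chi_k)|\,d\mm
  \le p(\lambda)+\frac{G(\lambda)-G(\lambda-\eps)}\eps .
\]
As $k\to\infty$ and then $\eps\to0$, we have
$\eta_\eps\chi_k\to\one_{E_\lambda}$ in $L^1$. Hence
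$\PP(E_\lambda)\le p(\lambda)+G'(\lambda)$, and we apply
Theorem~\ref{T:inequality} to $E_\lambda$.
\end{proof}

\begin{proposition}\label{P:levels}
We have
\[
  V(\lambda)=\min\{2\lambda,1\}^{\frac N2},\qquad
  \beta(\{u<\tfrac12\})=0,\qquad
  g=\sqrt{2u}\quad\text{a.e.\ in }E .
\]
\end{proposition}

\begin{proof}
By the layer-cake formula, $\int u\,d\beta=\int_0^\infty(N-p)\,d\lambda$
and $\int_Eu\,d\mm=\int_0^\infty(1-V)\,d\lambda$. So~\eqref{E:two} gives
\begin{equation}\label{E:data}
  \int_0^\infty H'\,d\lambda\le\int_Eg^2\,d\mm\le\frac N{N+2}
  \le\int_0^\infty(NV-p)\,d\lambda .
\end{equation}
Moreover
\begin{equation}\label{E:ac}
  \int_0^\infty V^{\frac2N}V'\,d\lambda
  =\frac N{N+2}\int_0^\infty\bigl(V^{1+\frac2N}\bigr)'\,d\lambda
  \le\frac N{N+2},
\end{equation}
with equality only if $V^{1+2/N}$ is absolutely continuous on
$[0,\infty)$. For each $a\in\R$ the function
$\lambda\mapsto\int_{E_\lambda}(g-a)^2\,d\mm$ is non-decreasing. Hence,
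wherever $V$, $G$ and $H$ are differentiable,
\begin{equation}\label{E:quadratic}
  H'-2aG'+a^2V'\ge0\qquad\text{for all }a\in\R .
\end{equation}
Multiply the inequality of Lemma~\ref{L:cut} by $V^{1/N}$, and
use~\eqref{E:quadratic} with $a=V^{1/N}$. For a.e.\ $\lambda$ we get
\begin{equation}\label{E:chain}
  (NV-p)+\bigl(1-V^{\frac1N}\bigr)p
  \ \le\ V^{\frac1N}G'
  \ \le\ \tfrac12H'+\tfrac12V^{\frac2N}V' .
\end{equation}
Integrate over $(0,\infty)$. By~\eqref{E:data} and~\eqref{E:ac}, the
right-hand side has integral at most $\frac N{N+2}$, while $NV-p$ alone
has integral at least $\frac N{N+2}$. The term $(1-V^{1/N})p$ is
non-negative, so it vanishes a.e. For the same reason equality holds
in~\eqref{E:ac} and a.e.\ in~\eqref{E:chain}, and
$\int_0^\infty V^{1/N}G'\,d\lambda=\frac N{N+2}$.

The non-negative polynomial~\eqref{E:quadratic} thus vanishes at
$a=V^{1/N}$. So does its derivative in $a$, which means $G'=V^{1/N}V'$.
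At a.e.\ $\lambda$ with $V(\lambda)<1$ we have $p=0$, and~\eqref{E:chain}
becomes $NV=V^{2/N}V'$, that is, $(V^{2/N})'=2$. By the equality
in~\eqref{E:ac}, the function $V^{2/N}$ is continuous on $[0,\infty)$ and
locally absolutely continuous on $(0,\infty)$. This gives the formula for
$V$. It also gives $p=0$ on $(0,\frac12)$, which is the second claim.

Finally, the formula for $V$ implies $\int_E2u\,d\mm=\frac N{N+2}$ and
\[
  \int_Eg\sqrt{2u}\,d\mm=\int\sqrt{2\lambda}\,dG(\lambda)
  \ge\int_0^\infty V^{\frac1N}G'\,d\lambda=\frac N{N+2}.
\]
Together with~\eqref{E:data}, this yields
$\int_E(g-\sqrt{2u})^2\,d\mm\le0$.
\end{proof}

\section{\texorpdfstring{$E$}{E} is a forward ball}\label{S:ball}

Choose $o\in K$ with $u(o)=0$.

\begin{theorem}\label{T:ball}
Up to a negligible set, $E=B^+(o,1)$. Moreover $\mm(B^+(o,s))=s^N$ for
all $s>0$.
\end{theorem}

\begin{proof}
The closed set $\{u\ge\frac12\}$ is non-empty, because $V<1$ on
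$(0,\frac12)$ and $K$ is compact. Let $\bar x$ minimize $\sfd(o,\cdot)$
on it, and put $r:=\sfd(o,\bar x)>0$ and $\Omega:=B^+(o,r)$. The ball
$\Omega$ is connected, since minimal geodesics from $o$ to its points
stay in it.

Proposition~\ref{P:levels} gives $\beta(\Omega)=0$. By Lemma~\ref{L:beta}
and fact~(b), $\one_E$ is a.e.\ constant in $\Omega$, and the constant is
$1$ because $o\in K$. Thus $\Omega\subset K$, $u\ge0$ in $\Omega$, and
$g=\sqrt{2u}$ a.e.\ in $\Omega$. Applying fact~(a) to $\sqrt{2u+\eps}$
and letting $\eps\to0$, we find
\[
  \sqrt{2u(x)}\le\sfd(o,x),\qquad x\in\Omega .
\]
Letting $x\to\bar x$ shows that $r\ge1$. For $s\le1$, the ball $B^+(o,s)$
is therefore contained in $E_{s^2/2}$ up to a negligible set, so
$\mm(B^+(o,s))\le V(s^2/2)=s^N$.

On the other hand, $s^{-N}\mm(B^+(o,s))$ is non-increasing and tends to
$1$ at infinity. It is therefore identically $1$. In particular
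$B^+(o,1)$, which is essentially contained in $E$, has the same measure
as $E$.
\end{proof}

\subsection{Disintegration of the measure}

It remains to introduce polar coordinates about $o$. Here we use the
convexity of the boundary.

Call a minimal geodesic or a ray issuing from $o$ \emph{inner} if it lies
in $X^\circ$ at all positive times. Inner geodesics do not branch, in the
following sense.
\begin{itemize}
\item[($*$)] Let $\gamma,\sigma$ be unit-speed minimal geodesics or rays
from $o$, with $\gamma$ inner. If $\gamma_s=\sigma_s$ for some $s>0$ that
is not the final time of $\gamma$, then $\gamma=\sigma$ wherever both are
defined.
\end{itemize}
Indeed, following $\sigma$ up to time $s$ and $\gamma$ afterwards gives a
minimal geodesic, which is smooth at the interior point $\gamma_s$. Hence
$\dot\sigma_s=\dot\gamma_s$. As $\gamma$ stays in $X^\circ$, uniqueness
for the geodesic equation gives~($*$).

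\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\nu_R$ be given by Corollary~\ref{C:contraction}. By
Theorem~\ref{T:ball}, both sides of the inequality there have mass $1$,
so
\begin{equation}\label{E:homothety}
  (e_t)_\#\nu_R=(tR)^{-N}\,\mm\llcorner_{B^+(o,tR)},\qquad t\in(0,1].
\end{equation}
Since $\mm(\partial X)=0$, $\nu_R$-a.e.\ geodesic lies in $X^\circ$ at
all rational times in $(0,1]$. By the convexity of the boundary, it is
inner.

Fix $r>0$ and use~\eqref{E:homothety} with $R=jr$ and $t=1/j$, for
$j=2,3,\dots$ We see that a.e.\ $x\in B^+(o,r)$ lies, for every $j$, on
an inner geodesic of length $j\,\sfd(o,x)$. By~($*$) these geodesics are
nested, so they form an inner ray.

Let $\Rays$ be the set of inner rays, a Borel subset of
$C([0,\infty);X)$. The map
\[
  \Phi:\Rays\times(0,\infty)\to X,\qquad\Phi(\gamma,t):=\gamma_t,
\]
is continuous, it is injective by~($*$), and we have just shown that its
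image has full measure. An injective Borel map between standard Borel
spaces sends Borel sets to Borel sets \cite[Section~15.A]{Kechris}. So
the cone $X_C:=\Phi(C\times(0,\infty))$ is Borel for every Borel set
$C\subset\Rays$.

By~($*$), $\nu_R$-a.e.\ $\gamma$ traces an initial arc of the inner ray
through $\gamma_1$. For $t\in(0,1]$ we thus have $\gamma_t\in X_C$ if and
only if $\gamma_1\in X_C$. Then~\eqref{E:homothety} shows that
\[
  \qq(C):=s^{-N}\,\mm\bigl(X_C\cap B^+(o,s)\bigr)
\]
does not depend on $s>0$. This defines a probability measure on $\Rays$
with $\mm(\Phi(C\times(0,s)))=s^N\qq(C)$ for all $C$ and $s$. Hence
\[
  \mm=\Phi_\#\bigl(\qq\otimes Nt^{N-1}\Leb^1\llcorner_{(0,\infty)}\bigr).
\]
By~($*$), each $\gamma\in\Rays$ is the only ray from $o$ through the
point $\alpha=\gamma_1\in\partial B^+(o,1)$. Identifying $\gamma$ with
$\alpha$, we obtain~\eqref{E:disintegration}.

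Finally we prove that the center is unique. Suppose that $E=B^+(o',1)$ up
to a negligible set. Non-empty open sets have positive measure, so
$B^+(o',1)\subset\{\sfd(o,\cdot)\le1\}$. Let $x=\gamma_s$ with
$\gamma\in\Rays$, and assume $\sfd(o',x)<\eps<1$. Then
$\gamma_{s+1-\eps}\in B^+(o',1)$, whence $\sfd(o,x)=s\le\eps$. The image
of $\Phi$ is dense, so we may let $x\to o'$ and $\eps\to0$. This gives
$\sfd(o,o')=0$.
\end{proof}

\begin{remark}\label{R:unique}
Under the hypotheses of Theorem~\ref{T:main}, the uniqueness of optimal
plans built into the $\CD(0,N)$ condition can be checked directly, by
McCann's argument~\cite{McCann}. Let $\pi$ be an optimal plan between
absolutely continuous measures, and let
$w(x):=\max_y\{v(y)-\frac12\sfd(x,y)^2\}$, with $v$ as
in~\eqref{E:duality}. By the convexity of the boundary, $\pi$-a.e.\
$\gamma$ lies in $X^\circ$. The proof of~\eqref{E:along} uses no
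curvature assumption, and gives $F^*(dw(\gamma_0))\le F(\dot\gamma_0)$
and $dw(\dot\gamma_0)\ge F(\dot\gamma_0)^2$. So $\dot\gamma_0$ is the
Legendre transform of $dw(\gamma_0)$, and $\gamma$ is determined by
$\gamma_0$. It is therefore immaterial whether~\eqref{E:CD} is required
along some optimal plan or along all of them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri,
\emph{Sharp geometric inequalities for closed hypersurfaces in manifolds
with nonnegative Ricci curvature}, Invent. Math. 222 (2020), 1033--1101.

\bibitem{ANT} A.~Alvino, C.~Nitsch and C.~Trombetti,
\emph{A Talenti comparison result for solutions to elliptic problems with
Robin boundary conditions}, Comm. Pure Appl. Math. 76 (2023), 585--603.

\bibitem{ADM} L.~Ambrosio and S.~Di Marino,
\emph{Equivalent definitions of $BV$ space and of total variation on
metric measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

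\bibitem{APPS} G.~Antonelli, E.~Pasqualetto, M.~Pozzetta and D.~Semola,
\emph{Asymptotic isoperimetry on non collapsed spaces with lower Ricci
bounds}, arXiv:2208.03739.

\bibitem{BK} Z.~M.~Balogh and A.~Krist\'aly,
\emph{Sharp isoperimetric and Sobolev inequalities in spaces with
nonnegative Ricci curvature}, Math. Ann. 385 (2023), 1747--1773.

\bibitem{Brendle} S.~Brendle,
\emph{Sobolev inequalities in manifolds with nonnegative curvature},
Comm. Pure Appl. Math. 76 (2023), 2192--2218.

\bibitem{CM} F.~Cavalletti and D.~Manini,
\emph{Rigidities of isoperimetric inequality under nonnegative Ricci
curvature}, J. Eur. Math. Soc., doi:10.4171/JEMS/1532; arXiv:2207.03423.

\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli,
\emph{A mass transportation approach to quantitative isoperimetric
inequalities}, Invent. Math. 182 (2010), 167--211.

\bibitem{Han} B.-X.~Han,
\emph{Sharp and rigid isoperimetric inequality in metric measure spaces
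with non-negative Ricci curvature}, arXiv:2212.11570.

\bibitem{Kechris} A.~S.~Kechris,
\emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KP} S.~Kesavan and F.~Pacella,
\emph{Symmetry of positive solutions of a quasilinear elliptic equation
via isoperimetric inequalities}, Appl. Anal. 54 (1994), 27--37.

\bibitem{Kristaly} A.~Krist\'aly,
\emph{Finsler--Sobolev inequalities: optimality \& rigidity},
arXiv:2611.28624.

\bibitem{LX} R.~Li and Q.~Xia,
\emph{Sharp Sobolev inequality on Finsler measure spaces with nonnegative
weighted Ricci curvature}, arXiv:2612.27878.

\bibitem{Lions} P.-L.~Lions,
\emph{Two geometrical properties of solutions of semilinear problems},
Appl. Anal. 12 (1981), 267--272.

\bibitem{LV} J.~Lott and C.~Villani,
\emph{Ricci curvature for metric-measure spaces via optimal transport},
Ann. of Math. 169 (2009), 903--991.

\bibitem{Manini} D.~Manini,
\emph{Isoperimetric inequality for Finsler manifolds with non-negative
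Ricci curvature}, Rev. Mat. Iberoam. 40 (2024), 1631--1690;
arXiv:2212.05130.

\bibitem{McCann} R.~J.~McCann,
\emph{Polar factorization of maps on Riemannian manifolds},
Geom. Funct. Anal. 11 (2001), 589--608.

\bibitem{Ohta09} S.~Ohta,
\emph{Finsler interpolation inequalities},
Calc. Var. Partial Differential Equations 36 (2009), 211--249.

\bibitem{Ohta18} S.~Ohta,
\emph{Needle decompositions and isoperimetric inequalities in Finsler
geometry}, J. Math. Soc. Japan 70 (2018), 651--693.

\bibitem{Ohta21} S.~Ohta,
\emph{Comparison Finsler Geometry}, Springer, 2021.

\bibitem{Sturm} K.-T.~Sturm,
\emph{On the geometry of metric measure spaces. II},
Acta Math. 196 (2006), 133--177.

\bibitem{Talenti} G.~Talenti,
\emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem{Villani} C.~Villani,
\emph{Optimal Transport: Old and New}, Springer, 2009.

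\end{thebibliography}

\end{document}
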